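\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\BQ{{\mathbb{Q}}}
\def\BC{{\mathbb{C}}}
\def\BK{{\mathbb{K}}}
\def\BP{{\mathbb{P}}}
\def\BZ{{\mathbb{Z}}}
\def\CA{{\mathcal{A}}}
\def\CF{{\mathcal{F}}}
\def\CI{{\mathcal{I}}}
\def\CN{{\mathcal{N}}}
\def\CV{{\mathcal{V}}}
\def\fa{{\mathfrak{a}}}
\def\fz{{\mathfrak{z}}}
\def\fM{{\mathfrak{M}}}
\def\fX{{\mathfrak{X}}}
\def\bm{{\boldsymbol{m}}}
\def\bn{{\boldsymbol{n}}}
\def\HH{{\mathrm{H}}}
\def\RB{{\mathrm{B}}}
\def\Ind{{\mathrm{Ind}}}
\def\Res{{\mathrm{Res}}}
\def\IC{{\mathrm{IC}}}
\def\pH{{{}^{\mathfrak{p}}\mathcal{H}}}
\def\ptau{{{}^{\mathfrak{p}}\tau}}

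\begin{document}

\title{Perverse filtrations and shuffle algebras for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the perverse filtration on the cohomological Hall algebra of an arbitrary quiver with zero potential, removing the symmetry hypothesis from a theorem of Jindal and Negu\c{t}. The answer is the convolution of two explicit filtrations on a deformed shuffle algebra. For arbitrary potential we determine the filtration by a finite recursion, which reduces to a short list of degree bounds in the symmetric case. The proofs apply to every representation of a connected reductive group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomological Hall algebras}

Let $Q$ be a finite quiver with vertex set $I$ and $q_{ij}$ arrows from $i$ to $j$. Its Euler form is
$$
\chi(\bm,\bn)=\sum_i m_in_i-\sum_{i,j}q_{ij}m_in_j .
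$$
Let a torus $T$ scale each arrow $\alpha$ with weight $u_\alpha$, and let $W$ be a $T$-invariant potential. The cohomological Hall algebra (CoHA) $\CA^T_{Q,W}$ of \cite{KS} is the equivariant vanishing cycle cohomology of the stacks $\fM_\bn$ of representations of $Q$. The maps $\fM_\bn\to\mathcal M_\bn$ to the coarse moduli spaces give it an increasing perverse filtration $P^d$, see \cite{DM}.

When $W=0$, the CoHA $\CA^T_Q$ is a shuffle algebra of polynomials $E(z_{i1},\dots,z_{in_i})_{i\in I}$ that are symmetric in the variables of each color $i$. Given a partition $\bn=\bn^1+\dots+\bn^k$ into non-zero vectors, split the variables into $k$ groups accordingly and add $y_a$ to those in the $a$-th group. Let $F^d$ be the set of $E$ such that
\begin{equation}\label{eqn:bound intro}
2\deg_{y_1,\dots,y_k}(E)\le d-k-\sum_{a\ne b}\chi(\bn^a,\bn^b)
\end{equation}
for all partitions. Jindal and Negu\c{t} proved in \cite[Theorem 1.1]{JN1} that $P^d=F^d$ if $Q$ is \emph{symmetric}, i.e.\ $q_{ij}=q_{ji}$.

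Their proof rests on the PBW theorem of \cite{DM}, which requires symmetry. For general quivers the equality $P^d=F^d$ is false, and $P^d$ may be non-zero for negative $d$ (Example \ref{ex:two}). In this paper we describe the filtration for all quivers.

\subsection{Perverse filtration}

We introduce one more variable $t$, and set $R=\BQ[\mathrm{Lie}\,T][t]$ and $\BK=\mathrm{Frac}(R)$. Consider the shuffle algebra
$$
\bigoplus_\bn\CV_\bn,\qquad \CV_\bn=R[z_{i1},\dots,z_{in_i}]^{\mathrm{sym}}_{i\in I},\qquad
\zeta_{ij}(x)=\frac{\prod_{\alpha:i\to j}(t+u_\alpha-x)}{(-x)^{\delta_{ij}}} .
$$
The product $E*E'$ is the sum over shuffles of $E(z')E'(z'')\prod\zeta_{ij}(z'_{ia}-z''_{jb})$. Setting $t=0$ recovers $\CA^T_Q$. The space $\CV_\bn\otimes_R\BK$ has two increasing filtrations by finite-dimensional subspaces:

\begin{itemize}
\item $D_a$ consists of the polynomials $E$ with $2\deg_z(E)+\chi(\bn,\bn)\le a$;
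\item $S_b$ is spanned by the products $z_{i_11}^{m_1}*\dots*z_{i_N1}^{m_N}$ of dimension vector $\bn$ with
\begin{equation}\label{eqn:spherical degree}
\sum_{r=1}^N\left(2m_r+1+q_{i_ri_r}\right)+\sum_{r<s}\left(q_{i_ri_s}-q_{i_si_r}\right)\le b .
\end{equation}
\end{itemize}

\begin{theorem}\label{thm:main}
For every quiver $Q$, torus $T$, dimension vector $\bn$ and $d\in\BZ$,
$$
P^d(\CA^T_{Q,\bn})=\Big\{E|_{t=0}\ :\ E\in\CV_\bn\cap\sum_{a+b=2d}(D_a\cap S_b)\Big\}.
$$
\end{theorem}

If $T$ is trivial, the formula takes the shape of a Jantzen filtration. Let $\CI$ be the $\BQ[t]$-subalgebra generated by the elements $t^{q_{ii}}z_{i1}^m$. Then a class of cohomological degree $k$ lies in $P^d$ if and only if it has a homogeneous lift $E\in\CV_\bn$ with $t^{d-k}E\in\CI$.

\subsection{Arbitrary potentials}

Now let $W$ be arbitrary, and abbreviate $\CA_\bn=\CA^T_{Q,W,\bn}$. The left-hand side of \eqref{eqn:bound intro} still makes sense, because adding the variables $y_a$ amounts to pulling back along
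$$
(\RB\BC^*)^k\times\fM_{\bn^1}\times\dots\times\fM_{\bn^k}\to\fM_\bn .
$$
Thus $F^d(\CA_\bn)$ is defined. Let $\bar\CA_\bn\subset\CA_\bn$ consist of the classes which are constant in $y_1$ when $k=1$, and let $u=\sum_{i,a}z_{ia}$. Write $\CA_{\bn',\bn''}$ for the equivariant vanishing cycle cohomology of $\fM_{\bn'}\times\fM_{\bn''}$. It receives the direct sum pullback $\oplus^*$ from $\CA_{\bn'+\bn''}$, and maps back by the Hall product $m$.

\begin{theorem}\label{thm:potential}
Let $Q,W,T$ be arbitrary and $\bn\neq0$. Below, $\bn=\bn'+\bn''$ runs over all decompositions into non-zero vectors.
\begin{enumerate}
\item[(a)] If $d\le0$, then $P^d(\CA_\bn)=\sum m\big(P^{d+\chi(\bn',\bn'')-\chi(\bn'',\bn')}(\CA_{\bn',\bn''})\big)$.
\item[(b)] If $d\ge1$, then $\gamma\in\bar\CA_\bn$ lies in $P^d$ if and only if, for all $\bn',\bn''$,
$$
\oplus^*(\gamma)\in P^{d-\chi(\bn',\bn'')-\chi(\bn'',\bn')}(\CA_{\bn',\bn''}).
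$$
\item[(c)] For all $d$, we have $P^d(\CA_\bn)=\bigoplus_{j\ge0}u^j\,(\bar\CA_\bn\cap P^{d-2j})$.
\end{enumerate}
\end{theorem}

The form of this result that we prove also applies to products of the stacks $\fM_\bn$, so it determines the filtration in finitely many steps. It also shows how far the degree bounds remain valid.

\begin{theorem}\label{thm:bounds}
Let $Q,W,T$ be arbitrary.
\begin{enumerate}
\item[(a)] We have $F^d\subseteq P^d$, with equality if $Q$ is symmetric.
\item[(b)] For $d\ge0$, the bounds \eqref{eqn:bound intro} with $k\le d+1$ imply all the others.
\item[(c)] For $W=0$, we have $F^d=P^d$ for all $d$ and all $\bn\ne0$ if and only if $P^0(\CA^T_{Q,\bn})=0$ for all $\bn\ne0$.
\end{enumerate}
\end{theorem}

In particular, the BPS Lie algebra $P^1$ of a symmetric quiver with potential is cut out by the partitions with at most two parts. The number $d+1$ is optimal, as shown by the polynomial $1$ for the Jordan quiver in dimension $d+1$. The condition in (c) holds for Dynkin quivers, where $\mathcal M_\bn$ is a point and $\chi(\bn,\bn)\ge1$. It fails as soon as $|q_{ij}-q_{ji}|\ge2$ for some $i,j$.

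Together with Theorem \ref{thm:main}, the next result gives an explicit model for intersection cohomology. For symmetric $Q$ the denominator vanishes, in agreement with \cite{MR}.

\begin{corollary}\label{cor:ih}
If a quiver $Q$ has a simple representation of dimension $\bn$, then
$$
\mathrm{IH}_T(\mathcal M_\bn)\cong P^1(\CA^T_{Q,\bn})\Big/\sum P^{d'}(\CA^T_{Q,\bn'})*P^{d''}(\CA^T_{Q,\bn''}),
$$
where $\bn'+\bn''=\bn$ with $\bn',\bn''\ne0$, and $d'+d''=1+\chi(\bn',\bn'')-\chi(\bn'',\bn')$.
\end{corollary}

For non-symmetric quivers with non-zero potential, we obtain a recursion and not a closed formula. The natural candidate for such a formula is that $P^\bullet$ is generated by $F^\bullet$ under the Hall product. We disprove this in Subsection \ref{sub:cyclic}.

\subsection{Relation to other work}

For symmetric quivers whose CoHA is free over $\HH(\RB T)$, the equality in Theorem \ref{thm:bounds}(a) follows from the recursive criterion \cite[Proposition 3.15]{JN1}, which is the model for Theorem \ref{thm:potential}(b). The spherical generation conjecture used in \cite{JN1} has since been proved in \cite{JN2,MW}, and \cite{JN2} describes the preprojective BPS Lie algebra by degree and divisibility conditions. These results concern tripled quivers, which are symmetric.

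For general reductive groups, the integrality theorems of \cite{Hen,BDIKP,HK} assume various forms of symmetry. Kiem \cite{Kiem} describes the intersection cohomology of a quotient by truncation conditions along fixed loci, assuming that the action is weakly balanced. Our Theorems \ref{thm:general} and \ref{thm:recursion} hold for all representations. They rely on Kinjo's decomposition theorem \cite{Kin}, and do not use cohomological integrality.

The hard Lefschetz argument in Proposition \ref{prop:lefschetz} is the ``fundamental example'' of Bernstein and Lunts \cite{BL}. It was used in \cite{So,FH} to compute filtrations of Jantzen type from geometry. We use it in the opposite direction, together with opposed filtrations in the sense of \cite{De}.

\section{Shuffle algebras}

This section contains the algebraic part of the argument, and uses no sheaf theory.

\subsection{Notations}

Let $G$ be a connected complex reductive group, with maximal torus $A$, Weyl group $\Sigma$ and rational cocharacter space $\fa$. Let $V$ be a finite-dimensional representation of $G\times T$, and put
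$$
\delta=\dim V-\dim G .
$$
We write the weights of $A\times T$ on $V$, with multiplicity, as $\nu+u_\nu$ with $\nu\in\fa^*$. The letter $\beta$ denotes a root of $G$. For $\lambda\in\fa$, the subspaces $V^{\lambda>0}$, $V^{\lambda\ge0}$, $V^{\lambda<0}$ are the sums of the weight spaces on which $\langle\lambda,\nu\rangle$ has the indicated sign.

The \emph{quiver case} is $G=\prod_i\mathrm{GL}_{n_i}$ and $V=\mathrm{Rep}_\bn(Q)$. There $\delta=-\chi(\bn,\bn)$, and the weights are $z_{jb}-z_{ia}+u_\alpha$ for $\alpha:i\to j$.

\subsection{Two filtrations}

Let $\CV=R[\fa]^\Sigma$. A homogeneous polynomial of total degree $p$ in all variables is given \emph{cohomological degree} $2p-\delta$. For $f\in\BQ[\fa]$, and $\lambda\in\fa$ on which no root or non-zero weight $\nu$ vanishes, set
\begin{equation}\label{eqn:generators}
e_\lambda(f)=\sum_{\sigma\in\Sigma}\sigma\left(f\cdot\frac{\prod_{\langle\lambda,\nu\rangle\le0}(\nu+u_\nu+t)}{\prod_{\langle\lambda,\beta\rangle<0}\beta}\right)\in\CV .
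\end{equation}
Let $\CI\subset\CV$ be the $R$-span of these elements.

\begin{definition}
Let $D_a$ (respectively $S_b$) be the $\BK$-span of the homogeneous elements of $\CV$ (respectively $\CI$) of cohomological degree at most $a$ (respectively $b$). Define
$$
J^d=\CV\cap\sum_{a+b=2d}(D_a\cap S_b).
$$
\end{definition}

In the quiver case we may take the coordinates of $\lambda$ to be distinct, so that $\lambda$ orders the variables. For a monomial $f$, the element \eqref{eqn:generators} is then the shuffle product of elements
$$
z_{i_r1}^{m_r}\prod_{\alpha:i_r\to i_r}(u_\alpha+t),\qquad r=1,\dots,N .
$$
Its cohomological degree is the left-hand side of \eqref{eqn:spherical degree}. So $D_a$ and $S_b$ agree with the filtrations of the Introduction.

\subsection{The key property}

Let $\mathfrak m\subset R$ be the ideal generated by the equivariant parameters of $T$, so that $R/\mathfrak m=\BQ[t]$.

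\begin{proposition}\label{prop:key}
Suppose that $\CV=\bigoplus_{i\in\BZ}M_i$ and $\CI=\bigoplus_{i\in\BZ}\CI_i$ as graded $R$-modules, with $\CI_i\subseteq M_i$. Suppose that each $M_i$ has a finite homogeneous basis $\{e_s\}$ of degrees $i-r_s$ with $r_s\geq0$, and that $\CI_i$ is generated by homogeneous elements $f_s$ of degrees $i+r_s$ with
$$
f_s\equiv t^{r_s}e_s\pmod{\mathfrak mM_i}.
$$
Then $J^d=\bigoplus_{i\le d}M_i$. If $T$ is trivial, then the degree $k$ part of $J^d|_{t=0}$ consists of the $E|_{t=0}$, where $E\in\CV$ is homogeneous of degree $k$ and $t^{d-k}E\in\CI$.
\end{proposition}

\begin{proof}
Both filtrations are direct sums of their intersections with the spaces $M_i\otimes\BK$, so we work in one such space. There $D_a$ is spanned by the $e_s$ with $i-r_s\le a$, and $S_{2i-a-1}$ is spanned by the $f_s$ with $i-r_s>a$. The determinant of this combined family with respect to $\{e_s\}$ is a power of $t$ modulo $\mathfrak m$, hence is non-zero. Therefore
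$$
M_i\otimes\BK=D_a\oplus S_{2i-a-1}\qquad\text{for all }a .
$$
It follows that $D_a\cap S_b=0$ if $a+b<2i$. It also follows that $D_a=D_{a-1}\oplus(D_a\cap S_{2i-a})$, so the spaces $D_a\cap S_{2i-a}$ span $M_i\otimes\BK$. Thus $\sum_{a+b=2d}D_a\cap S_b$ is zero if $d<i$ and is everything if $d\ge i$. This proves the first claim.

For the second, expand $E=\sum c_st^{m_s}e_s$ in the union of the bases, with $c_s\in\BQ\setminus\{0\}$. Then $t^{d-k}E\in\CI$ if and only if $m_s+d-k\ge r_s$ for all $s$. The terms that survive at $t=0$ have $m_s=0$. For such a term, with $e_s\in M_i$, we have $k=i-r_s$, so the inequality says that $i\le d$.
\end{proof}

\subsection{Limits}\label{sub:limits}

Fix a finite set of linear hyperplanes in $\fa$ that contains the kernels of all roots and non-zero weights $\nu$. A \emph{flat} is an intersection of some of these hyperplanes; we allow $\fa$ itself. Let $\fz$ be the smallest flat and $z=\dim\fz$. For a flat $L$, put
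$$
c_L=\#\{\nu:\nu|_L\ne0\}-\#\{\beta:\beta|_L\ne0\}.
$$
In the quiver case we use all hyperplanes $z_{ia}=z_{jb}$. Then $z=1$, and the $k$-dimensional flats are the partitions of the variables into $k$ groups, with $c_L=-\sum_{a\ne b}\chi(\bn^a,\bn^b)$.

\begin{lemma}\label{lem:few}
Let $L\ne\fz$ be a flat of dimension $k\ge d+2$, and let $p$ be a polynomial on $L$. Suppose that for every flat $L'\subset L$ of codimension one, the degree $m_{L'}$ of $p(y+y')$ in $y'\in L'$ satisfies $2m_{L'}\le d-(k-1)+c_{L'}$. Then $2\deg p\le d-k+c_L$.
\end{lemma}

\begin{proof}
Let $m=\deg p$, and assume that $e=2m-(d-k+1+c_L)$ is non-negative. The top homogeneous component of $p$ vanishes along $L'$ to order at least
$$
m-m_{L'}\ge\tfrac12(e+c_L-c_{L'}).
$$
Each weight or root that is non-zero on $L$ vanishes on exactly one $L'$, so $\sum_{L'}(c_L-c_{L'})=c_L$. There is at least one $L'$, and the orders of vanishing add up to at most $m$. Hence $2m\ge e+c_L$, which means $k\le d+1$. This is a contradiction.
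\end{proof}

\section{Perverse filtrations}

We now identify the filtration $J^d$ with the perverse filtration, and prove Theorem \ref{thm:main}.

\subsection{The decomposition theorem}

Let $\fX=V/G$ be the quotient stack, $X=V/\!/G$ the affine quotient, and $\pi:\fX\to X$ the natural map. All sheaves have rational coefficients. Consider
$$
K=\pi_*\BQ[\delta]\in D^+_T(X).
$$
The perverse $t$-structure is normalized so that forgetting $T$ is $t$-exact. We call a complex \emph{semisimple} if it is isomorphic to $\bigoplus_i\CF_i[-i]$, where the $\CF_i$ are semisimple perverse sheaves that vanish for $i\ll0$.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary A.2]{Kin}}]\label{thm:kinjo}
Let $h$ be the good moduli space morphism of a finite type Artin stack with affine diagonal. Then $h_*$ commutes with base change and with vanishing cycles, and it preserves purity of complexes of mixed Hodge modules.
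\end{theorem}

In particular, $K$ is semisimple. To see this equivariantly, apply the theorem to $(V\times E)/(G\times T)\to X\times^TE$ with $E=(\BC^N\setminus0)^{\dim T}$. The splitting of each truncation triangle of $K$ is the vanishing of a morphism between bounded complexes, and this can be tested on $X\times^TE$ for large $N$.

Let $w$ be a $G\times T$-invariant polynomial on $V$, viewed as a function on $X$. In the quiver case $w=\mathrm{Tr}(W)$. Let $\varphi_w$ be the $t$-exact vanishing cycle functor, which is the identity if $w=0$. For a semisimple complex $B$ put
$$
\Gamma(B)=\HH_T(X,\varphi_wB),\qquad P^d\,\Gamma(B)=\Gamma(\ptau^{\le d}B).
$$
Since $B$ splits, $P^d\,\Gamma(B)$ is a subspace of $\Gamma(B)$, namely the kernel of the map to $\Gamma(\ptau^{>d}B)$. We write
$$
\CA=\Gamma(K).
$$
By Theorem \ref{thm:kinjo}, in the quiver case this is $\CA^T_{Q,W,\bn}$ with its perverse filtration, normalized as in \cite{JN1}.

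\subsection{Fibers}

Let $x\in X$ and let $Y\subset V$ be the fiber over $x$. Let $v$ be a point of the closed orbit in $Y$, and $H$ its reductive stabilizer. Luna's slice theorem \cite{L1} gives $Y\cong G\times^H\CN_H$, where $\CN_H$ is the null cone of a representation of $H$. By base change and the contractibility of $\CN_H$, restriction to the closed orbit identifies
\begin{equation}\label{eqn:stalk}
\HH(\iota_x^*K)=\HH(\RB H)[\delta],
\end{equation}
where $\iota_x$ is the inclusion of $x$. The costalk $\HH(\iota_x^!K)$ is, up to shift, the $G$-equivariant Borel--Moore homology of $Y$.

\begin{lemma}\label{lem:cycles}
The $G$-equivariant Borel--Moore homology of $Y$ is spanned by algebraic cycles. In particular it is even, and every surjective projective $G$-morphism $Y'\to Y$ induces a surjection onto it.
\end{lemma}

\begin{proof}
We may replace $(G,Y)$ by $(H,\CN_H)$, and by transfer we may assume that $H$ is connected. We use the Hesselink stratification of $\CN_H$, see \cite{Hes,Kir}. Its strata are smooth and can be ordered so that initial unions are closed. One stratum is the origin. Every other one has the form $H\times^PU$, where $P$ is a parabolic subgroup with Levi factor $H'$, and $U$ is a vector bundle over the semistable locus of a representation of $H'$ with respect to a character.

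By Kirwan surjectivity \cite{Kir}, the equivariant cohomology of such a stratum is a quotient of $\HH(\RB H')$. So the homology of every stratum is spanned by cycles. A cycle on an open stratum extends by taking its closure, and the first claim follows by induction from the localization sequence. Finally, surjective projective morphisms are surjective on rational equivariant Chow groups \cite{EG}.
\end{proof}

\subsection{The null cone}

For the rest of this section $w=0$. Let $\tilde T=T\times\BC^*$, where $\BC^*$ scales $V$ with weight $t$. Let $0\in X$ be the image of the origin, and set
$$
M=\HH_{\tilde T}(X,K)=\CV,\qquad N=\HH_{\tilde T}(\iota_0^!K).
$$

\begin{proposition}\label{prop:null}
The $R$-modules $M$ and $N$ are free, and their formation commutes with passing to a subtorus of $\tilde T$. The image of $N\to M$ is $\CI$.
\end{proposition}

\begin{proof}
If we forget $\tilde T$, both groups are concentrated in degrees of one parity, by Lemma \ref{lem:cycles} in the case of $N$. So the Leray spectral sequences over $\RB\tilde T$ degenerate, which gives the first claim.

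Let $\CN\subset V$ be the null cone. By the Hilbert--Mumford criterion, it is covered by the images of finitely many projective maps
$$
G\times^{B_\lambda}V^{\lambda>0}\to\CN .
$$
Here $\lambda$ is generic as in \eqref{eqn:generators}, and $B_\lambda$ is the corresponding Borel subgroup. The $G\times\tilde T$-equivariant homology of each source is $R[\fa]$. The sum of the pushforwards to $N$ is surjective modulo all equivariant parameters by Lemma \ref{lem:cycles}, so it is surjective by the graded Nakayama lemma.

The pushforward from $G\times^{B_\lambda}V^{\lambda>0}$ to $V$ is multiplication by the Euler class of $V/V^{\lambda>0}$, followed by integration over $G/B_\lambda$. This is formula \eqref{eqn:generators}.
\end{proof}

\subsection{Hard Lefschetz}

Fix a $\tilde T$-equivariant splitting $K\cong\bigoplus_i\CF_i[-i]$. It induces decompositions $M=\bigoplus M_i$ and $N=\bigoplus N_i$, compatible with the map $N\to M$. The summands are graded projective, hence free. They have finite rank because each $\CF_i$ is constructible.

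\begin{proposition}\label{prop:lefschetz}
Let $T$ be trivial. Then $N_i\to M_i$ is injective, and $M_i$ has a homogeneous basis $\{e_s\}$ of degrees $i-r_s$ with $r_s\ge0$, such that $\{t^{r_s}e_s\}$ is a basis of $N_i$.
\end{proposition}

\begin{proof}
Let $U=X\setminus0$, and let $\rho$ be the map from the Deligne--Mumford stack $U/\BC^*$ to its coarse space $\BP X=\mathrm{Proj}\,\BC[V]^G$. The sheaf $\mathcal G=\rho_*(\CF_i|_U)[-1]$ is perverse. It is a perverse cohomology sheaf of the direct image of $\BQ$ under the good moduli space morphism $\BP(V)^{ss}/G\to\BP X$. By Theorem \ref{thm:kinjo}, it underlies a pure Hodge module.

The class $t$ is a non-zero multiple of an ample class on $\BP X$, so it satisfies hard Lefschetz on $\HH(\BP X,\mathcal G)$ by \cite[Th\'eor\`eme 5.3.1]{Sa}. Consider the graded $\BQ[t]$-module $C$ with
$$
C^k=\HH^k_{\BC^*}(U,\CF_i[-i])=\HH^{k-i+1}(\BP X,\mathcal G).
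$$
Hard Lefschetz says that $C$ is a finite direct sum of modules $\BQ[t]/t^r$ with generator in degree $i-r$.

Since $C$ is torsion and $N_i$ is free, the long exact sequence for the pair $(X,U)$ reduces to $0\to N_i\to M_i\to C\to0$. By the graded Smith normal form, there is a homogeneous basis $\{e_s\}$ of $M_i$ such that $\{t^{r_s}e_s\}$ is a basis of $N_i$, for some $r_s\ge0$. If $r_s>0$, the structure of $C$ gives $\deg e_s=i-r_s$.

If $r_s=0$, then $e_s$ is non-zero in both $M_i/tM_i=\HH(X,\CF_i[-i])$ and $N_i/tN_i=\HH(\iota_0^!\CF_i[-i])$. The former lies in degrees $\le i$ by Artin vanishing, as $X$ is affine. The latter lies in degrees $\ge i$, as $\CF_i$ is perverse. So $\deg e_s=i$.
\end{proof}

\begin{theorem}\label{thm:general}
For any $G,V,T$ and $w=0$, we have $P^d(\CA)=J^d|_{t=0}$ for all $d\in\BZ$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:null}, the reductions of $M_i$ and $N_i$ modulo $\mathfrak m$ are the modules of Proposition \ref{prop:lefschetz}. Lift the two bases found there to homogeneous bases of $M_i$ and $N_i$. The images $\CI_i$ of $N_i\to M_i$ then satisfy the hypotheses of Proposition \ref{prop:key}, so $J^d=\bigoplus_{i\le d}M_i$.

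The specialization $M\to\CA$ at $t=0$ is surjective and respects the splitting of $K$. It therefore maps $\bigoplus_{i\le d}M_i$ onto $P^d(\CA)$.
\end{proof}

The quiver case is Theorem \ref{thm:main}. The Jantzen form stated after it is the second claim of Proposition \ref{prop:key}.

\begin{example}\label{ex:two}
Let $\bn$ have entries $1$ at two vertices $1,2$ and $0$ elsewhere. The product $z_{21}^0*z_{11}^0$ lies in $D_a\cap S_b$ with
$$
a=2+q_{21}-q_{12}-q_{11}-q_{22},\qquad b=2+q_{21}-q_{12}+q_{11}+q_{22}.
$$
Its value at $t=0$ is thus a non-zero element of $P^{2+q_{21}-q_{12}}$. On the other hand, $F^0=0$ by the case $k=1$ of \eqref{eqn:bound intro}. So $P^0\neq F^0$ if $q_{12}\ge q_{21}+2$.
\end{example}

\section{Arbitrary potentials}

From now on $w$ is arbitrary. We will construct morphisms of complexes that split before vanishing cycles are taken, and then apply the functor $\Gamma$.

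\subsection{Restriction and induction}

For a flat $L$, let $A_L\subset A$ be the corresponding subtorus, $G_L$ its centralizer and $V^L$ its fixed subspace. A subscript $L$ indicates an object attached to $(G_L,V^L,T,w|_{V^L})$. The map $g_L:X_L\to X$ is finite \cite{L2}, so $g_{L*}K_L$ is semisimple and $\Gamma(g_{L*}K_L)=\CA_L$ as filtered spaces. Pullback along $\fX_L\to\fX$ gives
$$
\Res_L:K\to g_{L*}K_L[c_L].
$$

Let $\bar K_L$ be the direct image of $\BQ[\delta_L]$ from $V^L/(G_L/A_L)$ to $X_L$. Choose characters of $G_L$ that restrict to a basis of $L^*$. The Leray--Hirsch theorem for their Chern classes gives
\begin{equation}\label{eqn:leray}
K_L\cong\bigoplus_{j\ge0}\bar K_L\otimes\BQ[L]_j[-2j],\qquad
P^d(\CA_L)=\bigoplus_{j\ge0}P^{d-2j}(\bar\CA_L)\otimes\BQ[L]_j,
\end{equation}
where $\bar\CA_L=\Gamma(g_{L*}\bar K_L)$ and $\BQ[L]_j$ is the space of polynomials of degree $j$ on $L$. For $L=\fz$ we have $K_L=K$, and we write $\bar K$ and $\bar\CA$.

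Pullback along $\RB A_L\times\fX_L\to\fX$ sends $\gamma\in\CA$ to a polynomial $\gamma_L(y)\in\CA_L\otimes\BQ[L]$. Let $\deg_L\gamma$ be its degree, and define
$$
F^d(\CA)=\{\gamma\ :\ 2\deg_L\gamma\le d-\dim L+c_L\text{ for all flats }L\}.
$$
In the quiver case this is \eqref{eqn:bound intro}. The action of $\RB A_L$ fixes $\bar\CA_L$ and translates the argument of $\BQ[L]$. Hence $\deg_L\gamma$ is also the largest $j$ that occurs in $\Res_L\gamma$ with respect to \eqref{eqn:leray}.

The hyperplanes divide $\fa$ into relatively open cones. Choose one cocharacter in each cone of dimension $z+1$, and let $\Lambda$ be the resulting finite set. Every cone other than $\fz$ contains an element of $\Lambda$ in its closure. For $\lambda\in\Lambda$, the subscript $\lambda$ refers to the smallest flat containing $\lambda$. Let $G^{\lambda\ge0}$ be the associated parabolic subgroup. In the correspondence
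$$
\fX_\lambda\longleftarrow V^{\lambda\ge0}/G^{\lambda\ge0}\longrightarrow\fX
$$
the left map has contractible fibers and the right map is projective. Pullback followed by the Gysin map gives
$$
\Ind_\lambda:g_{\lambda*}K_\lambda[-\epsilon_\lambda]\to K,\qquad\epsilon_\lambda=\dim V^{\lambda<0}-\dim V^{\lambda>0}.
$$

In the quiver case, $\Lambda$ corresponds to the ordered splittings of the variables into two groups, of sizes $\bn'$ and $\bn''$. After applying $\Gamma$, the maps $\Res_\lambda$ and $\Ind_\lambda$ become $\oplus^*$ and $m$, and $\epsilon_\lambda=\chi(\bn'',\bn')-\chi(\bn',\bn'')$.

\subsection{Splitting morphisms}

Let $\phi:B\to C$ be a morphism of semisimple complexes on $X$.

\begin{lemma}\label{lem:split}
If $\pH^i(\phi)$ is injective for all $i>d$, then $P^d\,\Gamma(B)$ is the preimage of $P^d\,\Gamma(C)$. If $\pH^i(\phi)$ is surjective for all $i\le d$, then $P^d\,\Gamma(B)$ surjects onto $P^d\,\Gamma(C)$.
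\end{lemma}

\begin{proof}
In the first case, choose left inverses of the maps $\pH^i(\phi)$ for $i>d$. Using splittings of $B$ and $C$, assemble them into $\psi:\ptau^{>d}C\to\ptau^{>d}B$. Then $\psi\circ\ptau^{>d}\phi$ is the identity on perverse cohomology, so it is an isomorphism. Thus $\ptau^{>d}\phi$ has a left inverse, and it remains injective after applying $\Gamma$. In the second case, the same argument shows that $\ptau^{\le d}\phi$ has a right inverse.
\end{proof}

The hypotheses of this lemma can be checked after forgetting $T$. We do so using the following criterion.

\begin{lemma}\label{lem:generic}
Let $\CF$ be a simple perverse sheaf whose support has dimension $s$, and let $x$ be a general point of the support.
\begin{enumerate}
\item[(a)] If $\CF$ occurs in the kernel of $\pH^i(\phi)$, then $\HH^{i-s}(\iota_x^*\phi)$ is not injective.
\item[(b)] If $\CF$ occurs in the cokernel of $\pH^i(\phi)$, then $\HH^{i+s}(\iota_x^!\phi)$ is not surjective.
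\end{enumerate}
\end{lemma}

\begin{proof}
In (a), there is a direct summand $\CF[-i]$ of $B$ whose map to $C$ factors through $\ptau^{<i}C$. The stalk of $\CF[-i]$ at $x$ is non-zero in degree $i-s$. That of $\ptau^{<i}C$ vanishes in this degree, by the support condition.

In (b), there is a split projection $C\to\CF[-i]$ whose composition with $\phi$ factors through $\ptau^{>i}B$. The costalk of $\CF[-i]$ at $x$ is non-zero in degree $i+s$. That of $\ptau^{>i}B$ vanishes in this degree, by the cosupport condition.
\end{proof}

\subsection{The recursion}

For $x\in X$, choose $v$ in the closed orbit over $x$ so that $A$ contains a maximal torus of the stabilizer $H$. The cocharacter space of this torus is the common kernel of the weights occurring in $v$. So it is a flat, which we denote by $L_v$.

Call $x$ \emph{stable} if $L_v=\fz$, that is, if $H/A_\fz$ is finite. The non-stable points form the closed set $X^{ns}=\bigcup_{\lambda\in\Lambda}g_\lambda(X_\lambda)$. Over its complement the fibers of $V\to X$ are single orbits, and $X$ has finite quotient singularities and dimension $\delta+z$. Therefore
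\begin{equation}\label{eqn:stable}
\bar K\cong\BQ[\delta]\cong\IC_X[-z]\qquad\text{on }X\setminus X^{ns}.
\end{equation}

\begin{proposition}\label{prop:local}
Let $x\in X^{ns}$. Then $\bigoplus_{\lambda\in\Lambda}\Res_\lambda$ is injective on the cohomology of the stalk at $x$, and $\sum_{\lambda\in\Lambda}\Ind_\lambda$ is surjective on the cohomology of the costalk at $x$.
\end{proposition}

\begin{proof}
The flat $L_v\neq\fz$ contains some $\lambda\in\Lambda$. The point $v$ defines a map $\RB A_{L_v}\to\fX_\lambda$. Under \eqref{eqn:stalk}, the composition of $\Res_\lambda$ with pullback along this map is $\HH(\RB H)\to\HH(\RB A_{L_v})$. This is injective, since $A_{L_v}$ is a maximal torus of $H$.

Now let $Y$ be the fiber over $x$. We claim that every point of $Y$ is conjugate to a point of $V^{\mu\ge0}$ for some cocharacter $\mu\notin\fz$. For the closed orbit, take $\mu\in L_v$. For the other orbits, use the Hilbert--Mumford criterion. If $\lambda\in\Lambda$ lies in the closure of the cone of $\mu$, then $V^{\mu\ge0}\subseteq V^{\lambda\ge0}$. Hence the projective map
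$$
\bigsqcup_{\lambda\in\Lambda}G\times^{G^{\lambda\ge0}}V^{\lambda\ge0}\to V
$$
is surjective over $Y$. The map on costalks is the pushforward in equivariant Borel--Moore homology along its restriction over $Y$. It is surjective by Lemma \ref{lem:cycles}.
\end{proof}

\begin{theorem}\label{thm:recursion}
Let $G,V,T,w$ be arbitrary.
\begin{enumerate}
\item[(a)] If $d<z$, then $P^d(\CA)=\sum_{\lambda\in\Lambda}\Ind_\lambda\big(P^{d-\epsilon_\lambda}(\CA_\lambda)\big)$.
\item[(b)] If $d\ge z$, then $\gamma\in\bar\CA$ lies in $P^d$ if and only if $\Res_\lambda\gamma\in P^{d+c_\lambda}(\CA_\lambda)$ for all $\lambda\in\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eqn:leray} and \eqref{eqn:stable}, the sheaves $\pH^i(K)$ with $i<z$ are supported on $X^{ns}$. Proposition \ref{prop:local} and Lemma \ref{lem:generic}(b) show that $\sum\Ind_\lambda$ surjects onto them. Lemma \ref{lem:split} now gives (a).

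By \eqref{eqn:stable}, the sheaves $\pH^i(\bar K)$ with $i>z$ are supported on $X^{ns}$. Since $\bar K$ is a direct summand of $K$, Proposition \ref{prop:local} and Lemma \ref{lem:generic}(a) show that $\bigoplus\Res_\lambda$ is injective on them. Lemma \ref{lem:split} gives (b).
\end{proof}

The quiver case, together with \eqref{eqn:leray}, is Theorem \ref{thm:potential}. The theorem can be applied again to $(G_\lambda,V^\lambda)$, using the hyperplanes that contain $\lambda$. This raises $z$ by one, and the process stops when $\fz=\fa$ and $\Lambda$ is empty.

\subsection{Degree bounds}

Call $V$ \emph{weakly symmetric} if $\dim V^{\lambda>0}=\dim V^{\lambda<0}$ for all $\lambda\in\fa$. This holds for symmetric quivers and for all self-dual representations of $G$.

\begin{theorem}\label{thm:degree}
Let $G,V,T,w$ be arbitrary.
\begin{enumerate}
\item[(a)] We have $F^d(\CA)\subseteq P^d(\CA)$ for all $d$.
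\item[(b)] Equality holds for all $d$ if $P^{\dim L-1}(\CA_L)=0$ for every flat $L$. This is the case when $V$ is weakly symmetric.
\item[(c)] In the definition of $F^d(\CA)$, it suffices to use $\fz$ and the flats of dimension at most $d+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The space $F^d(\CA)$ is the kernel of $\Gamma(\phi)$, where
$$
\phi:K\to\bigoplus_L\ \bigoplus_{2j>d-\dim L+c_L}g_{L*}\bar K_L\otimes\BQ[L]_j[c_L-2j]
$$
is made of components of the maps $\Res_L$. By Lemma \ref{lem:split}, it is enough to show that $\pH^i(\phi)$ is injective for $i>d$.

Suppose that a simple sheaf with support of dimension $s$ occurs in the kernel. Let $x$ be a general point of its support, and let $L=L_v$. The stabilizer of $v$ in $G_L$ has dimension $\dim L$. The set of points of $V^L$ with this property has constructible image in $X$, of dimension at most $\delta_L+\dim L$. As there are finitely many flats and $x$ is general, we get $s\le\delta_L+\dim L$.

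By \eqref{eqn:stalk}, the stalk of $K$ at $x$ in degree $i-s$ is $\HH^{2j}(\RB H)$, where
$$
2j=i-s+\delta\ \ge\ i-\dim L+c_L\ >\ d-\dim L+c_L .
$$
This group injects into $\HH^{2j}(\RB A_L)$, by $\Res_L$ followed by pullback along the map $\RB A_L\to\fX_L$ defined by $v$. The composition $\RB A_L\to\fX_L\to V^L/(G_L/A_L)$ factors through a point. So in this degree the pullback kills every summand of \eqref{eqn:leray} except the $j$-th. That summand occurs in the target of $\phi$. Hence $\HH^{i-s}(\iota_x^*\phi)$ is injective, contradicting Lemma \ref{lem:generic}(a).

(b) If $\gamma\in P^d(\CA)$, then $\Res_L\gamma\in P^{d+c_L}(\CA_L)$. Its $j$-th component in \eqref{eqn:leray} has coefficients in $P^{d+c_L-2j}(\bar\CA_L)$. By hypothesis it vanishes unless $d+c_L-2j\ge\dim L$. Thus $\gamma\in F^d(\CA)$.

Suppose that $V$ is weakly symmetric. For generic $\mu\in L$ and $n\gg0$, we have $\epsilon_{n\mu+\lambda}(V)=\epsilon_\mu(V)+\epsilon_\lambda(V^L)$, so $V^L$ is weakly symmetric too. Put $k=\dim L$. Theorem \ref{thm:recursion}(a), applied to $(G_L,V^L)$, expresses $P^{k-1}(\CA_L)$ as a sum of images of spaces $P^{k-1}(\CA_{L'})$ with $\dim L'=k+1$. These vanish by descending induction on $k$, the sum being empty for $L=\fa$.

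(c) Let $L'\subset L$ be flats. The map $\RB A_{L'}\times\RB A_L\times\fX_L\to\fX$ factors through $\RB A_{L'}\times\fX_{L'}$. Hence the degree of $\gamma_L(y+y')$ in $y'\in L'$ is at most $\deg_{L'}\gamma$. Apply Lemma \ref{lem:few} to the coordinates of $\gamma_L(y)$ in a basis of $\CA_L$, and use induction on $\dim L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Parts (a) and (b) are the quiver case of Theorem \ref{thm:degree}. For (c), equality forces $P^0=F^0=0$. Conversely, suppose that $P^0(\CA^T_{Q,\bn})=0$ for all $\bn\ne0$. Since $W=0$, the K\"unneth formula identifies $\CA_L$ with the filtered tensor product over $\HH(\RB T)$ of the $k=\dim L$ free modules $\CA^T_{Q,\bn^a}$. Thus $P^{k-1}(\CA_L)=0$, and Theorem \ref{thm:degree}(b) applies.
\end{proof}

\subsection{Intersection cohomology}

\begin{proposition}
If $X$ has a stable point, then
$$
\Gamma(\IC_X[-z])\cong P^z(\CA)\Big/\sum_{\lambda\in\Lambda}\Ind_\lambda\big(P^{z-\epsilon_\lambda}(\CA_\lambda)\big).
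$$
\end{proposition}

\begin{proof}
By \eqref{eqn:leray} and \eqref{eqn:stable}, we have $\ptau^{\le z}K\cong\IC_X[-z]\oplus K'$, with $K'$ supported on $X^{ns}$. Let $B=\ptau^{\le z}\bigoplus_\lambda g_{\lambda*}K_\lambda[-\epsilon_\lambda]$, which is also supported on $X^{ns}$. Then
$$
\mathrm{Hom}(B,\IC_X[-z])=\mathrm{Hom}(\pH^z(B),\IC_X)=0,
$$
so induction maps $B$ into $K'$. This map is surjective on perverse cohomology, by Proposition \ref{prop:local} and Lemma \ref{lem:generic}(b). By Lemma \ref{lem:split}, the image of $\Gamma(B)$ is exactly $\Gamma(K')$.
\end{proof}

In the quiver case, the stable points are the simple representations. Taking $w=0$ and using the K\"unneth formula gives Corollary \ref{cor:ih}.

\subsection{A cyclic quiver}\label{sub:cyclic}

We end by showing that degree bounds and Hall products do not generate the perverse filtration. Let $I=\BZ/3$, with three arrows from $i$ to $i+1$ for each $i$. Take $\bn=(1,1,1)$, $W=0$ and $T$ trivial. Put $x_i=z_{i+1,1}-z_{i1}$, so that $x_1+x_2+x_3=0$.

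\begin{proposition}
The polynomial $x_1^2x_2$ lies in $P^1$. It does not lie in the span of $F^1$ and of all products $E'*E''$ of elements with non-zero dimension vectors.
\end{proposition}

\begin{proof}
The polynomial is translation invariant, so we may use Theorem \ref{thm:potential}(b). Every splitting $\bn=\bn'+\bn''$ has $-\chi(\bn',\bn'')-\chi(\bn'',\bn')=6$. Both parts are supported on acyclic subquivers, so the perverse filtration of $\CA_{\bn',\bn''}$ is the filtration by cohomological degree. A cubic has cohomological degree $6+\chi(\bn',\bn')+\chi(\bn'',\bn'')=6$ there, which is at most $1+6$. Thus $x_1^2x_2\in P^1$.

Both $F^1$ and the span of the products are graded, so we need only consider homogeneous cubics. A cubic in $F^1$ is translation invariant, by the bound \eqref{eqn:bound intro} with $k=1$. The three bounds with $k=2$ read $2\deg_y\le5$, and they force divisibility by each $x_i$. So it is a multiple of $x_1x_2x_3$.

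Every product $E'*E''$ is divisible by some $x_i^3$. Since
$$
3x_1x_2x_3=x_1^3+x_2^3+x_3^3,
$$
the cubics in the span under consideration are the linear combinations of $x_1^3$, $x_2^3$ and $(x_1+x_2)^3$. The polynomial $x_1^2x_2$ is not among them.
\end{proof}

The identity used here is the one behind the failure of the weak Lefschetz property for Togliatti's system of cubics, see \cite{BK}. In this example $\mathcal M_\bn$ is the cone over $\BP^2\times\BP^2\times\BP^2$, and $x_1^2x_2$ spans $\mathrm{IH}^6(\mathcal M_\bn)$ under the isomorphism of Corollary \ref{cor:ih}.

\end{document}
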